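\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rk}{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\p{\partial}
\newcommand\ot{\otimes}
\newcommand\z{\sigma}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\B{\mathfrak{B}}
\newcommand\A{\mathcal{A}}
\newcommand\lot{\mathcal{O}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\tr{\operatorname{tr}}
\newcommand\grad{\operatorname{grad}}
\newcommand\dv{\operatorname{div}}

\begin{document}

\title{Ricci tensors near degenerate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\Ric(g)=R$ near points where $R$ degenerates, by coupling it with the part of the Bianchi identity along the kernel of $R$. A generic smooth tensor turns out to be locally a Ricci tensor exactly at its non-degenerate points. For analytic tensors we give a complete algebraic criterion at simple zeros of $\det R$, and prove existence for a class of non-integrable kernels.
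\end{abstract}

\maketitle

\section*{Introduction}

The local problem of prescribed Ricci curvature asks, for a symmetric 2-tensor $R$ and a point $x$, whether some Riemannian metric near $x$ satisfies
\begin{equation}\label{main}
\Ric(g)=R.
\end{equation}
In 1981 D.~DeTurck \cite{DT1} proved that in dimension $n\ge3$ the answer is positive if $R$ is non-degenerate at $x$, in both the smooth and the analytic category. He also noticed that at a degenerate point the Bianchi identity can forbid a solution. See \cite[Chapter 5]{B} for an exposition.

Degenerate points are not exceptional. Every tensor that changes signature has them, and so do its small perturbations. Yet little is known about them. The closest work is by D.~DeTurck and H.~Goldschmidt \cite{DG}, who treat analytic tensors of constant rank with integrable kernel. Apart from symmetric examples, we know of no existence theorem at a point where the rank changes, or for a non-integrable kernel. The local obstructions found so far all come from finite jets of $R$.

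In this paper we settle the local problem for generic smooth tensors. We prove that such a tensor is a Ricci tensor near $x$ \emph{if and only if} it is non-degenerate at $x$ (Theorem \ref{T3}). Hence non-degeneracy is the only condition for solvability that is stable under perturbations (Theorem \ref{T4}).

Analytic tensors behave differently. At a simple zero of $\det R$, equation (\ref{main}) is solvable exactly when one quadratic form, read off from the 1-jet of $R$, is indefinite (Theorem \ref{T1}). For constant rank and a kernel with non-degenerate Levi form there is no obstruction at all (Theorem \ref{T2}). In particular, the obstruction in the smooth case cannot be seen in the Taylor series of $R$ (Theorem \ref{T5}).

The starting point is B.~Kruglikov's paper \cite{Kr}, see also \cite{Ga}. By computing Spencer cohomology, it shows that the Bianchi identity is the only compatibility condition of the Ricci operator. It then solves field equations by coupling them, in a triangular way, with a determined equation that implies this identity. For prescribed curvature the equation used there is determined only if the tensor is non-degenerate. We keep the scheme and find a replacement for that equation. At a simple zero of $\det R$ the replacement is a scalar equation of Euler--Poisson--Darboux type, and it explains both the analytic existence and the smooth non-existence.

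Several other tools are borrowed. Gauge reduction and propagation of constraints go back to Y.~Choquet-Bruhat \cite{CB}, and were applied to (\ref{main}) in \cite{DT2}. Fuchsian Cauchy problems are studied in \cite{BG}. Proving non-solvability by Baire category and concentrated solutions of the transposed equation is the method of H.~Lewy and L.~H\"ormander \cite{L,H}.

\section{Background: the Bianchi identity and degenerate points}\label{S1}

Throughout, $M$ is a manifold of dimension $n\ge3$ and metrics are positive definite. We say that $R$ \emph{is Ricci near $x$} if (\ref{main}) has a $C^\infty$ solution in a neighborhood of $x$. DeTurck's theorem states that a smooth tensor is Ricci near each point at which it is non-degenerate.

The Bianchi operator $\B_g(h)=\dv_gh-\frac12d\tr_gh$ satisfies, for every vector field $E$,
\begin{equation}\label{bianchi}
\B_g(\Ric(g))=0,\qquad \B_g(\mathcal{L}_Eg)=(\nabla^i\nabla_iE)^\flat+\Ric(g)(E,\cdot).
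\end{equation}
In local coordinates put $\Box=g^{ij}\p_i\p_j$ and $V^l=V^l(g)=g^{ij}\Gamma^l_{ij}$. Then \cite[Chapter 5]{B}
\begin{equation}\label{ric}
\Ric(g)_{ij}=-\tfrac12\Box g_{ij}+\tfrac12(g_{jl}\p_iV^l+g_{il}\p_jV^l)+(\text{terms in }g,\p g).
\end{equation}
Let $C_{ijl}=\frac12(\p_iR_{jl}+\p_jR_{il}-\p_lR_{ij})$. Expanding the covariant derivatives gives
\begin{equation}\label{BR}
\B_g(R)_l=g^{ij}C_{ijl}-R_{li}V^i.
\end{equation}

For $\xi\in\operatorname{Ker}R_x$ the quadratic form $Q_\xi=C_{ijl}\,\xi^l\,dx^idx^j$ does not depend on the coordinates. By (\ref{bianchi}) and (\ref{BR}), every solution of (\ref{main}) satisfies
\begin{equation}\label{nec}
\tr_gQ_\xi=0\quad\text{for all }\xi\in\operatorname{Ker}R_x.
\end{equation}
So each $Q_\xi$ must be zero or indefinite. This is the obstruction noticed by DeTurck.

We consider two kinds of degenerate points.
\begin{itemize}
\item The point $x$ is a \emph{fold} if $\det R=0$ and $d(\det R)\ne0$ at $x$. Then $R_x$ has corank one.
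\item The point $x$ is \emph{Levi non-degenerate} if $R$ has constant corank $k>0$ near $x$, and for some $X_0\in T_xM$ the skew form $(\xi,\eta)\mapsto R(X_0,[\xi,\eta])$ on $\operatorname{Ker}R_x$ is non-degenerate. Here $\xi,\eta$ are extended to sections of the kernel.
\end{itemize}
For $k=2$ the second condition says only that the Frobenius tensor of the kernel is non-zero at $x$. For every even $k<n$ it is an open and dense condition on the 1-jet of the kernel.

\section{The coupled system}\label{S2}

Let $R$ have corank $k$ at the origin. After a linear change of coordinates, the block $(R_{\alpha\beta})$ with $\alpha,\beta\le n-k$ is invertible near the origin. Denote its inverse by $(R^{\alpha\beta})$, and let $a,b$ run over the remaining $k$ indices. Put
$$
\ka_a=\p_a-R^{\alpha\beta}R_{\beta a}\p_\alpha,\qquad \z_{ab}=R(\ka_a,\ka_b),\qquad Q_a=C_{ijl}\,\ka_a^l\,dx^idx^j.
$$
Then $R(\ka_a,\p_\alpha)=0$ and $\det R=\det(R_{\alpha\beta})\det\z$. At a fold, $\z$ is a single function with $d\z\neq0$. For constant rank, $\z\equiv0$.

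The derivatives of $\ka_a$ are combinations of the $\p_\alpha$, so $d\z_{ab}(X)=(\p_XR)(\ka_a,\ka_b)$. Therefore
\begin{equation}\label{Qk}
2Q_a(X,\ka_b)=d\z_{ab}(X)+\Omega_{ab}(X),\qquad
\Omega_{ab}(X)=(\p_{\ka_b}R)(X,\ka_a)-(\p_{\ka_a}R)(X,\ka_b).
\end{equation}
The term $\Omega$ is skew in $a,b$, so it vanishes for $k=1$. If $\z\equiv0$, differentiating $R(\cdot,\ka_a)=0$ gives $\Omega_{ab}(X)=R(X,[\ka_a,\ka_b])$.

By (\ref{BR}), the Bianchi identity expresses all but $k$ components of $V$ through $g$. We take the remaining components as new unknowns $w=(w^a)$ and define
$$
U=w^a\ka_a+R^{\alpha\beta}g^{ij}C_{ij\beta}\,\p_\alpha,\qquad E=U-V(g),\qquad D_a=\z_{ab}w^b-\tr_gQ_a.
$$
Evaluating (\ref{BR}) on $\p_\beta$ and on $\ka_a$, we get
\begin{equation}\label{BED}
\B_g(R)=R(E,\cdot)-D_a\,dx^a.
\end{equation}

The first equation of the coupled system is
\begin{equation}\label{G0}
\Ric(g)+\tfrac12\mathcal{L}_Eg=R.
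\end{equation}
Write $\lot$ for any fixed analytic function of $g,\p g,w,R,\p R,\p^2R$, defined as long as $g>0$ and $\det(R_{\alpha\beta})\ne0$. By (\ref{ric}), equation (\ref{G0}) has the form
\begin{equation}\label{G}
\Box g_{ij}=g_{jl}\ka_a^l\,\p_iw^a+g_{il}\ka_a^l\,\p_jw^a+\lot.
\end{equation}
Next, with indices raised by $g$,
$$
\Box D_a=\Box(\z_{ab}w^b)+Q_a^{ij}\,\Box g_{ij}-g^{ij}\,\Box(Q_a)_{ij}+\lot.
$$
The second equation is $\Box D_a=0$, with $\Box g$ replaced by the right-hand side of (\ref{G}). By (\ref{Qk}) it reads
\begin{equation}\label{W}
\Box(\z_{ab}w^b)+(d\z_{ab}+\Omega_{ab})(\grad w^b)=g^{ij}\,\Box(Q_a)_{ij}+\lot.
\end{equation}
It contains no second derivatives of $g$, so the system (\ref{G}), (\ref{W}) is triangular.

\begin{prop}\label{P1}
{\rm(i)} If $\Ric(g)=R$ and $w^a=V^a(g)$, then $E=0$, $D=0$, and $(g,w)$ solves {\rm(\ref{G}), (\ref{W})}.

{\rm(ii)} Let $R$ be analytic and let $(g,w)$ be an analytic solution of {\rm(\ref{G}), (\ref{W})}. Let $\Sigma=\{t=0\}$ be an analytic hypersurface, $Z=\grad t\neq0$ and $T=\Ric(g)-R$. Suppose that on $\Sigma$
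\begin{equation}\label{data}
D=0,\qquad ZD=0,\qquad E=0,\qquad (T-\tfrac12(\tr_gT)\,g)(Z,\cdot)=0.
\end{equation}
Then $\Ric(g)=R$ near $\Sigma$.
\end{prop}

\begin{proof}
(i) Here $E^a=0$ and $\B_g(R)=0$. Evaluating (\ref{BED}) on $\p_\beta$ gives $E=0$, and then $D=0$. Both equations follow.

(ii) We have $\Box D=0$ with zero Cauchy data, so $D=0$. Apply $\B_g$ to (\ref{G0}). By (\ref{bianchi}) and (\ref{BED}),
$$
(\nabla^i\nabla_iE)^\flat+\Ric(g)(E,\cdot)=2R(E,\cdot).
$$
On $\Sigma$ we have $E=0$, so $\nabla E=dt\ot E'$ there for some vector field $E'$. Since $T=-\frac12\mathcal{L}_Eg$, the last condition in (\ref{data}) becomes $|Z|^2E'=0$. Thus $E$ solves a linear homogeneous equation with zero Cauchy data. Hence $E=0$ and $T=0$.
\end{proof}

\section{Analytic tensors}\label{S3}

Let $R$ be analytic, and let the origin be a fold or a Levi non-degenerate point. Fix a positive definite form $g_0$ at the origin that satisfies (\ref{nec}). At a fold put $t=\z$. In the Levi case let $t$ be the linear function with $g_0$-gradient $X_0$.

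In both cases $\z=0$ on $\Sigma=\{t=0\}$. For any metric with $g(0)=g_0$, the matrices $(d\z+\Omega)(Z)$ and $(2d\z+\Omega)(Z)$ are invertible near the origin. By (\ref{Qk}), the forms $Q_a$ are then linearly independent. We construct Cauchy data satisfying (\ref{data}) in three steps.

\smallskip
{\bf 1. The metric along $\Sigma$.} The condition $D|_\Sigma=0$ consists of the $k$ independent linear equations $g^{ij}(Q_a)_{ij}=0$ on the inverse metric. Choose an analytic solution $g|_\Sigma$ with $g(0)=g_0$.

\smallskip
{\bf 2. The second fundamental form.} By the Gauss and Codazzi equations, the last condition in (\ref{data}) is a system
\begin{equation}\label{constr}
(\tr A)^2-|A|^2=\varrho,\qquad \dv A-d\tr A=J
\end{equation}
for the second fundamental form $A$ of $\Sigma$. Here $\varrho$ and $J$ are analytic and are determined by $R$ and $g|_\Sigma$. By Lemma \ref{LC} of the Appendix, this system has a local analytic solution. Extend $g|_\Sigma$ to an analytic metric $g'$ for which $\Sigma$ has this second fundamental form.

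\smallskip
{\bf 3. The remaining data.} Replace $g'$ by $g=g'+t\,(dt\ot Y^\flat+Y^\flat\ot dt)$, where $Y$ is a vector field. This changes neither $g|_\Sigma$ nor $A$. On $\Sigma$ we have
$$
V(g)=V(g')+|Z|^2Y,\qquad ZD_a=d\z_{ab}(Z)\,w^b+2|Z|^2Q_a(Z,Y)+\dots,
$$
where the dots stand for terms independent of $Y$ and $w$. So $E|_\Sigma=0$ means $|Z|^2Y=w^a\ka_a+\dots$. Substituting this and using (\ref{Qk}), we get
$$
ZD_a=(2d\z_{ab}+\Omega_{ab})(Z)\,w^b+\dots
$$
Hence $ZD=0$ determines $w|_\Sigma$, and then $Y|_\Sigma$. All of (\ref{data}) now holds.

\smallskip
It remains to solve (\ref{G}), (\ref{W}) with these values of $g,\p_tg,w$ on $\Sigma$. Use analytic coordinates $(t,y)$.

In the Levi case, (\ref{W}) is of first order and the coefficient of $\p_tw$ is the invertible matrix $\Omega(Z)$. Equation (\ref{G}) can be solved for $\p_t^2g$. So the Cauchy--Kovalevskaya theorem applies.

At a fold, (\ref{W}) reads $\Box(tw)+Zw=\dots$. After division by $|dt|^2$, the system takes the Fuchsian form
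\begin{equation}\label{fuchs}
(tw)_{tt}+w_t=F_0,\qquad g_{tt}=F_1+F_2\,w_t.
\end{equation}
With $u=tw$, the $F_i$ are analytic functions of
$$
t,\ y,\ g,\ \p g,\ \p_y\p g,\ w,\ \p_yw,\ \p u,\ \p_y\p u.
$$
Lemma \ref{LF} gives an analytic solution.

In both cases Proposition \ref{P1} yields $\Ric(g)=R$. Finally, let us see when $g_0$ exists. By the separation theorem for convex cones, it exists if and only if no non-zero $Q_\xi$ is semidefinite. At a fold, $Q_\xi\ne0$ by (\ref{Qk}). In the Levi case, (\ref{Qk}) shows that for $\xi\ne0$ the form $Q_\xi$ vanishes on $\operatorname{Ker}R\times\operatorname{Ker}R$, while $Q_\xi(X_0,\cdot)$ does not vanish on $\operatorname{Ker}R$. Such a form is indefinite. This proves the following two statements.

\begin{theorem}\label{T1}
Let $R$ be analytic, let $x$ be a fold, and let $\xi$ span $\operatorname{Ker}R_x$. Then $R$ is Ricci near $x$ if and only if $Q_\xi$ is indefinite. In that case {\rm(\ref{main})} has an analytic solution, whose value at $x$ can be any positive definite form satisfying {\rm(\ref{nec})}.
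\end{theorem}

\begin{theorem}\label{T2}
An analytic tensor is the Ricci tensor of an analytic metric near each of its Levi non-degenerate points. In particular, an analytic tensor of constant corank two is Ricci near every point where the Frobenius tensor of its kernel is non-zero.
\end{theorem}

For example, consider $R=f\,(dx^n)^2+\sum_{\alpha<n}(dx^\alpha)^2$. For $f=x^n$ the form $Q_{\p_n}=\frac12(dx^n)^2$ is semidefinite, and $R$ is not Ricci near the origin. For $f=x^1$ the form $Q_{\p_n}=dx^1dx^n$ is indefinite, and $R$ is Ricci near the origin.

\begin{rk}
For an integrable kernel both $\z$ and $\Omega$ vanish, so {\rm(\ref{W})} loses its principal part. This is the situation of \cite{DG}, and it does not overlap with Theorem \ref{T2}.
\end{rk}

\section{Smooth tensors}\label{S4}

We give $C^\infty(S^2T^*M)$ its usual Fr\'echet topology.

\begin{theorem}\label{T3}
There is a residual subset of $C^\infty(S^2T^*M)$ whose elements $R$ have the following property: for every $x\in M$, the tensor $R$ is Ricci near $x$ if and only if $R_x$ is non-degenerate.
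\end{theorem}

The reason is that the transpose of (\ref{W}) has approximate solutions concentrated at any fold. To use them we first need bounds on $g$, which near a fold replace the regularity theorem of \cite{DK}.

\smallskip
{\bf 1. The scalar equation.} Use the notation of Section \ref{S2} with $k=1$, dropping the indices $a,b$. Let $\Ric(g)=R$ and $w=V^n(g)$. Let $\Delta=\Box-V^l\p_l$ be the Laplacian of $g$, and put
$$
Z=\grad\z,\qquad L_\nu=\z\Delta+\nu Z.
$$
By Proposition \ref{P1} we have $\z w=\tr_gQ$. Hence $\z\,\p w=\p(\tr_gQ)-w\,\p\z$ is a term of type $\lot$, and (\ref{W}) becomes
\begin{equation}\label{L3}
L_3w=S+\lot,\qquad S=g^{ij}\ka^l\,\Box C_{ijl}.
\end{equation}
To differentiate this equation we use the identity
\begin{equation}\label{inter}
\Delta L_\nu=L_{\nu+2}\Delta+K_\nu,\qquad K_\nu=(\Delta\z)\Delta+\nu[\Delta,Z].
\end{equation}
The operator $K_\nu$ has order two. Its coefficients are smooth functions of the 2-jet of $g$ and the 3-jet of $R$.

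\smallskip
{\bf 2. A priori bounds.} Put $m=n+4$. Consider a family of smooth solutions $(R,g)$ of (\ref{main}) on a ball $B$, such that $g$, $|\det(R_{\alpha\beta})|$ and $|d\z|$ are uniformly bounded from below. The word ``bounded'' will refer to this family.

We use the standard properties of the Sobolev spaces $H^s=H^s(B)$. For $s>n/2$ they are stable under composition with smooth functions. Multiplication $H^{s_1}\times H^{s_2}\to H^s$ is bounded if $0\le s\le s_1,s_2$ and $s_1+s_2>s+n/2$.

\begin{lem}\label{LB}
Let $s\ge m$. Let $g$ be bounded in $H^{s+1}$ and $R$ in $H^{s+2}$.

{\rm(i)} For $2p\le s$ the function $W=\Delta^pw$ satisfies $L_{2p+3}W=\Delta^pS+r$. Here $W$ and $r$ are bounded in $H^{s-2p}$, and $\z W$ is bounded in $H^{s-2p+1}$.

{\rm(ii)} If moreover $R$ is bounded in $H^{s+3}$, then $g$ is bounded in $H^{s+2}$ on every smaller ball.
\end{lem}

\begin{proof}
(i) The function $w$, the terms $\lot$ and the coefficients of $\Delta$ are bounded in $H^s$. The coefficients of $K_\nu$ are bounded in $H^{s-1}$. By (\ref{L3}) and (\ref{inter}),
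$$
r=\Delta^p\lot-\sum_{i<p}\Delta^{p-1-i}K_{2i+3}\,\Delta^iw.
$$
This gives the bounds for $W$ and $r$. Next, $\z w=\tr_gQ$ is bounded in $H^{s+1}$. The bound for $\z W$ follows by induction on $p$ from $\z\Delta u=\Delta(\z u)-2Zu-u\Delta\z$.

(ii) Write $s=2p+e$ with $e\in\{0,1\}$. Now $S$ is bounded in $H^s$, so $L_{2p+3}W$ is bounded in $H^e$. For a cut-off function $\chi$,
$$
L_\nu(\chi W)=\chi L_\nu W+2\langle d\chi,\z\,dW\rangle+\z W\Delta\chi+\nu WZ\chi.
$$
For $\nu=2p+3$ this is bounded in $H^e$, by (i). Lemma \ref{LM} then bounds $\chi W$ in $H^{e+1}$.

The interior elliptic estimate, applied $p$ times, bounds $w$ in $H^{s+1}$ on smaller balls. Then (\ref{G}) bounds $\Box g$ in $H^s$, and one more interior estimate finishes the proof. At each of these steps the function being estimated is already bounded with one derivative less, so the product rule above controls the commutators.
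\end{proof}

{\bf 3. The obstruction.} For a coordinate ball $B$ and $c>0$, let $\A(B,c)$ be the set of all $R\in C^\infty(S^2T^*M)$ that equal $\Ric(g)$ on $B$ for some smooth metric with $(g_{ij})\ge c$ and $\|g\|_{C^{m+1}(B)}\le1/c$.

\begin{prop}\label{P2}
Let $R_0$ have a fold at $x_0\in B$, and let $N\in\mathbb{N}$. Then there are smooth tensors $F_\la$, with supports shrinking to $x_0$ and $F_\la\to0$ in $C^N$ as $\la\to\infty$, such that $R_0+F_\la$ is not in the closure of $\A(B,c)$ for large $\la$.
\end{prop}

\begin{proof}
Make an affine change of coordinates, shrink $B$ and decrease $c$. We may then assume that $B$ is centered at $x_0=0$, and that $\det(R_{0,\alpha\beta})$ and $d\z_0$ do not vanish on $\bar B$. Here $\z_0$ is the function $\z$ of $R_0$. Put $\ell=d\z_0(0)$, and regard it also as a linear function.

Fix $p$ with $2p\ge m$ and $2p+3>N+n/2$, and put $\nu=2p+3$. Choose a non-zero real even function $\psi\in C_c^\infty(\R^n)$ with $\hat\psi\ge0$, for instance a convolution square. Since $\hat\psi$ is analytic, it is positive almost everywhere. Define
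$$
\psi_\la(x)=\la^{n/2-2p-4}\,\psi(\la x),\qquad F_\la=dx^n\ot d\psi_\la+d\psi_\la\ot dx^n.
$$
Then $F_\la$ is bounded in $H^{2p+3}$, tends to $0$ in $C^N$, and is $O(\la^{-2})$ in $C^1$. Its symbols $C_{ijl}$ equal $\delta_l^n\,\p_i\p_j\psi_\la$.

Suppose the claim is false. Then along a sequence $\la\to\infty$ there are tensors
$$
R=R_0+F_\la+G_\la\in\A(B,c),\qquad \|G_\la\|_{C^{2p+3}(B)}\le\la^{-2}.
$$
Let $g$ be the corresponding metrics. For large $\la$ the pairs $(R,g)$ form a family as in Step 2, with $R$ bounded in $H^{2p+3}$. Apply Lemma \ref{LB}(ii) for $s=m,\dots,2p$. After shrinking $B$, the metrics $g$ are bounded in $H^{2p+2}$. Now Lemma \ref{LB}(i) with $s=2p+1$ gives
\begin{equation}\label{WP}
L_\nu W=PR+r,\qquad W\text{ and }r\text{ bounded in }H^1.
\end{equation}
Here $P$ is the leading part of $\Delta^pS$, regarded as a linear operator acting on $R$:
$$
PR=g^{ij}\ka^l\,g^{i_0j_0}\cdots g^{i_pj_p}\,\p_{i_0}\p_{j_0}\cdots\p_{i_p}\p_{j_p}C_{ijl}.
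$$
The other terms of $\Delta^pS$ contain at most $2p+2$ derivatives of $R$. They are bounded in $H^1$ by the product rule, and we have included them in $r$.

We now construct a test function. Let the subscript $*$ refer to the constant metric $g(0)$, which depends on $\la$ but stays in a compact set. Choose a smooth even function $\rho\ge0$ on $(\R^n)^*$, invariant under translations along $\ell$, which descends to a non-zero function with compact support in $((\R^n)^*/\R\ell)\setminus\{0\}$. Define a real function $\phi$ by
$$
\hat\phi(\zeta)=\rho(\zeta)\,|\zeta|_*^{-\nu}.
$$
The derivative of $\hat\phi$ along $\ell$ equals $-\nu\langle\ell,\zeta\rangle_*|\zeta|_*^{-2}\hat\phi$. This says that $\Delta_*(\ell\phi)=\nu\langle\ell,d\phi\rangle_*$, that is,
\begin{equation}\label{model}
\ell\,\Delta_*\phi+(2-\nu)\langle\ell,d\phi\rangle_*=0.
\end{equation}
The function $\hat\phi$ is supported in a cylinder with compact base, and all its derivatives are $O((1+|\zeta|)^{-\nu})$. Hence $(1+|x|)^j\p^\gamma\phi$ is bounded in $L^2(\R^n)$ for each $j$ and $|\gamma|\le2$.

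Put $\phi_\la(x)=\la^{n/2}\phi(\la x)$. This function also satisfies (\ref{model}). Let $\chi\in C_c^\infty(B)$ equal $1$ near the origin.

The transpose of $L_\nu$ with respect to $dx$ is
$$
L_\nu^t=\z\Box+(2-\nu)Z+\z\,b^i\p_i+b,
$$
with bounded functions $b^i$ and $b$. We have $\z=\ell+O(|x|^2+\la^{-2})$, $d\z=\ell+O(|x|+\la^{-2})$ and $g=g(0)+O(|x|)$. Subtracting (\ref{model}), we obtain
$$
|L_\nu^t(\chi\phi_\la)|\le C\bigl((|x|^2+\la^{-2})|\p^2\phi_\la|+(|x|+\la^{-1})|\p\phi_\la|+|\phi_\la|\bigr)=\la^{n/2}\Phi(\la x),
$$
where $\Phi$ is bounded in $L^1\cap L^2$. Thus both $L^t_\nu(\chi\phi_\la)$ and $\chi\phi_\la$ are bounded in $L^2$ and tend to zero in $L^q$ for every $1\le q<2$. Since $H^1$ embeds in $L^{q'}$ for some $q'>2$, equation (\ref{WP}) gives
$$
\int PR\cdot\chi\phi_\la\,dx=\int W\cdot L^t_\nu(\chi\phi_\la)\,dx-\int r\,\chi\phi_\la\,dx\longrightarrow0.
$$

On the other hand, $PR_0$ and $PG_\la$ are uniformly bounded functions, so their contributions to this integral tend to zero. Since $\ka^n=1$, we have $PF_\la=\la^{n/2}(\Delta_*^{p+2}\psi)(\la x)+o(1)$ in $L^2$. Therefore
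$$
\int PR\cdot\chi\phi_\la\,dx=\int\Delta_*^{p+2}\psi\cdot\phi\,dx+o(1)
=\frac{(-1)^p}{(2\pi)^n}\int|\zeta|_*\,\hat\psi(\zeta)\rho(\zeta)\,d\zeta+o(1).
$$
The last integral is bounded below by a positive constant. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\{B_i\}$ be a countable base of relatively compact coordinate balls. Let $\A_{ij}$ consist of those tensors in $\A(B_i,1/j)$ that have a fold in $B_i$. If the closure of $\A_{ij}$ contained an open set, this set would contain some $R_0\in\A_{ij}$. For suitable $N$ and large $\la$ it would also contain $R_0+F_\la$, contrary to Proposition \ref{P2}. So every $\A_{ij}$ is nowhere dense.

By Thom's transversality theorem, the tensors transverse to all strata of fixed corank form a residual set. Remove from it the union of the $\A_{ij}$, and let $R$ lie in what remains.

At non-degenerate points DeTurck's theorem applies. At a point $x$ of corank $k>0$, transversality says that the matrix function $\z$ is a submersion to $S^2\R^k$. So there are folds arbitrarily close to $x$. If $R$ were Ricci near $x$, it would lie in some $\A_{ij}$, which is excluded.
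\end{proof}

\section{Conclusion}

We have examined equation (\ref{main}) at degenerate points through the single additional equation (\ref{W}). Here are two consequences. The first shows that the hypothesis of DeTurck's theorem cannot be replaced by any weaker open condition.

\begin{theorem}\label{T4}
Let $M$ be compact. The set of smooth tensors that are Ricci near every point has as its interior exactly the set of everywhere non-degenerate tensors. In particular, if $\Ric(g)$ degenerates at a single point, then arbitrarily $C^\infty$-close to it there are tensors that are not the Ricci tensor of any smooth metric.
\end{theorem}

\begin{proof}
The non-degenerate tensors form an open set, and they are Ricci near every point. Suppose now that $R_x$ is degenerate. A small perturbation makes its corank at $x$ equal to one. A second one, of the form $\epsilon\chi\,x^1(dx^n)^2$ in coordinates centered at $x$, makes $x$ a fold. Then $\det R$ changes sign near $x$, so all nearby tensors have degenerate points. Theorem \ref{T3} applies to a dense set of them.
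\end{proof}

The second consequence shows that the obstruction in the smooth case is not a formal one.

\begin{theorem}\label{T5}
Let $R$ be smooth with a fold at $x$. Then some smooth tensor with the same Taylor series at $x$ is not Ricci near $x$. This holds in particular when $R$ is the Ricci tensor of an analytic metric.
\end{theorem}

\begin{proof}
The tensors with this Taylor series form a closed affine subspace $\mathcal{X}$ of $C^\infty(S^2T^*M)$. Each of them has a fold $x_0\ne x$ in any ball $B$ around $x$. For large $\la$ the perturbations $F_\la$ of Proposition \ref{P2} vanish near $x$, so they preserve $\mathcal{X}$. Hence $\A(B,c)\cap\mathcal{X}$ is nowhere dense in $\mathcal{X}$. Apply the Baire theorem to a countable family of pairs $(B,c)$.
\end{proof}

Some cases are not covered. In the analytic category we do not treat points of non-constant rank other than folds. Nor do we treat non-integrable kernels all of whose Levi forms are degenerate, which includes all kernels of odd rank. We also do not know whether Theorem \ref{T2} holds for smooth tensors.

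\appendix
\section{Auxiliary lemmas}

We begin with the constraint equations used in Section \ref{S3}.

\begin{lem}\label{LC}
Let $(\Sigma,\gamma)$ be an analytic Riemannian manifold of dimension $d\ge2$, and let $\varrho,J$ be analytic. Then {\rm(\ref{constr})} has an analytic solution near any point.
\end{lem}

\begin{proof}
In terms of $\pi=A-(\tr A)\gamma$, the system is
$$
\frac{(\tr\pi)^2}{d-1}-|\pi|^2=\varrho,\qquad \dv\pi=J.
$$
Take an analytic function $z$ with $dz\ne0$, and let $\theta=dz/|dz|$. Look for a solution of the form
$$
\pi=f\,\theta\ot\theta+\theta\ot v+v\ot\theta+\mu\,(\gamma-\theta\ot\theta),\qquad v\perp\theta.
$$
The first equation becomes $2f\mu-\frac{d-2}{d-1}f^2-2|v|^2=\varrho$. For $f\ne0$ it determines $\mu$ as an analytic function of $f$, $v$ and the point.

In $\dv\pi$, the function $\mu$ is differentiated only along the level sets of $z$. The transverse derivatives enter through $(\nabla_{\theta^\sharp}f)\,\theta+\nabla_{\theta^\sharp}v$. So $\dv\pi=J$ is a Cauchy--Kovalevskaya system for $(f,v)$. Solve it with $f=1$ and $v=0$ on a level set of $z$.
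\end{proof}

Next comes the Fuchsian Cauchy problem. It is of the kind studied in \cite{BG}, and here a direct argument is short.

\begin{lem}\label{LF}
System {\rm(\ref{fuchs})} has a local analytic solution for any analytic values of $g,g_t,w$ at $t=0$ that lie in the domain of the $F_i$.
\end{lem}

\begin{proof}
Write $g=g^0(y)+tg^1(y)+h$ and $u=tw=tw^0(y)+v$, where
$$
h=\sum_{j\ge2}h_j(y)t^j,\qquad v=\sum_{j\ge2}v_j(y)t^j.
$$
Then the $F_i$ become functions, analytic at zero, of
$$
t,\ y,\ h,\ \p h,\ \p_y\p h,\ v/t,\ \p_yv/t,\ \p v,\ \p_y\p v.
$$
The coefficient of $t^j$ in $F_i$ involves only the $h_l,v_l$ with $l\le j+1$. Also
$$
(tw)_{tt}+w_t=\sum_{j\ge0}(j+1)(j+3)\,v_{j+2}\,t^j,\qquad w_t=\sum_{j\ge0}(j+1)\,v_{j+2}\,t^j.
$$
So there is a unique formal solution. Moreover, $v_{tt}$ and $w_t$ are both majorized by any majorant of the series $F_0$, and $v/t$ is majorized by any majorant of $v_t$.

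Let $\tilde F_i$ be convergent majorants of the $F_i$, with the argument $v/t$ replaced by $v_t$. By induction on $j$, the pair $(v,h)$ is majorized by the solution of
$$
v_{tt}=\tilde F_0,\qquad h_{tt}=\tilde F_1+\tilde F_2\tilde F_0
$$
with zero Cauchy data. That solution converges by the Cauchy--Kovalevskaya theorem.
\end{proof}

The last lemma is the estimate used in Section \ref{S4}. It follows from multiplier identities of Rellich type.

\begin{lem}\label{LM}
Let $g$ and $\z$ be bounded in $C^3(B)$, with $g$ and $|d\z|$ bounded from below. Let $\nu\ge1$ and $e\in\{0,1\}$. Then for $u\in C^\infty_c(B)$
$$
\|u\|_{H^{e+1}}\le C\bigl(\|L_\nu u\|_{H^e}+\|u\|_{H^e}+\|\z u\|_{H^{e+1}}\bigr),
$$
where $C$ depends only on $\nu$, $B$ and these bounds.
\end{lem}

\begin{proof}
We integrate with respect to the volume of $g$ and use $\dv(\z Z)=|Z|^2+\z\Delta\z$. Norms without a subscript are those of $L^2$.

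For $e=0$, integration by parts gives
$$
\int L_\nu u\cdot Zu=(\nu-1)\|Zu\|^2+\tfrac12\int|Z|^2|du|^2+O\bigl(\|\z\,du\|\,\|du\|\bigr).
$$
Since $\z\,du=d(\z u)-u\,d\z$, the estimate follows.

For $e=1$, write $Z\Delta u=\Delta Zu-[\Delta,Z]u$ to get
$$
-\int L_\nu u\cdot Z\Delta u=\tfrac12\int|Z|^2(\Delta u)^2+\nu\|d(Zu)\|^2+O\bigl((\|\z\Delta u\|+\|u\|_{H^1})\,\|u\|_{H^2}\bigr).
$$
The left-hand side equals $\int\dv\bigl((L_\nu u)Z\bigr)\,\Delta u$, which is $O(\|L_\nu u\|_{H^1}\|u\|_{H^2})$. It remains to use the inequalities $\|u\|_{H^2}\le C(\|\Delta u\|+\|u\|_{H^1})$ and $\|\z\Delta u\|\le C(\|\z u\|_{H^2}+\|u\|_{H^1})$.
\end{proof}

\end{document}
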